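\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\title{A short proof of the time regularity of Yudovich flows\\ in a planar bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sueur proved that the particles of an ideal fluid with bounded vorticity, in a bounded planar domain which may have holes, follow $C^\infty$ trajectories if the boundary is $C^\infty$, and Gevrey trajectories of order $M+2$ if the boundary is Gevrey of order $M$. We give a short proof of this theorem and of its extension to Yudovich's unbounded vorticities. The Taylor coefficients of the flow are read off the Lagrangian form of the equations, and they are bounded by summing one geometric series. The proof also lowers the order $M+2$ to $\max(3,M)$, which is optimal when $M\geq 3$.
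\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain, not necessarily simply connected, with outward unit normal $\hat n$. The velocity $u$ and the pressure $P$ of an ideal incompressible fluid filling $\Omega$ solve
\begin{equation}\label{euler}
\left\{
\begin{array}{ll}
\partial_t u+u\cdot\nabla u+\nabla P=0,\quad \div u=0, & \text{in } (0,+\infty)\times\Omega,\\
u\cdot\hat n=0, & \text{on } (0,+\infty)\times\partial\Omega,\\
u|_{t=0}=u_0, & \text{in } \Omega .
\end{array}
\right.
\end{equation}
We write $\omega:=\curl u$ for the vorticity. When $\omega_0$ is bounded, Yudovich \cite{yudo63} showed that \eqref{euler} has a unique global weak solution with bounded vorticity. The velocity need not be Lipschitz, but it has a unique flow
\begin{equation}\label{flow}
\Phi(t,x)=x+\int_0^t u(s,\Phi(s,x))\,ds ,
\end{equation}
which is H\"older continuous in $x$. Its regularity in $t$ is much better. Recall that a smooth map $F$ from $[0,T]$ to a Banach space is Gevrey of order $M$ if $\sup_t\|F^{(n)}(t)\|\leq L^{n+1}(n!)^M$ for some $L$ and all $n$.

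\begin{Theorem}\label{main}
Let $\partial\Omega$ be $C^\infty$ (resp.\ Gevrey of order $M\geq1$). There is $c>0$, depending only on $\Omega$, with the following property. Let $u_0\in L^2(\Omega)$ be divergence free and tangent to $\partial\Omega$, with $\omega_0\in L^\infty(\Omega)$. Let $T>0$, $r\in(0,1)$ and $\tilde r:=r\exp(-cT\|\omega_0\|_{L^\infty})$. Then $\Phi:[0,T]\to C^{0,\tilde r}(\Omega)$ is $C^\infty$ (resp.\ Gevrey of order $\max(3,M)$, and a fortiori of order $M+2$).
\end{Theorem}

With the order $M+2$, this is the main theorem of Sueur \cite{sueur}. It was preceded, in the whole space, by the works of Chemin \cite{chemin}, Serfati \cite{serfati} and Gamblin \cite{gamblin}; the last one gives the order $3$ for bounded vorticities in $\R^2$. Classical solutions in bounded domains were treated by Kato \cite{kato00} and by Glass, Sueur and Takahashi \cite{gst}. Recently Latocca and Zodji \cite{lz}, combining Kato's method with paraproduct estimates for Jacobians, have proved that the trajectories are $C^\infty$ as soon as $u$ is H\"older continuous of every exponent less than $1$. They also show that analyticity fails for generic bounded vorticities on the torus. Their Remark 1.5 announces, without proof, a Gevrey estimate which for bounded vorticities and $M>1$ gives the order $\max(2,M)$. We do not reach that order when $M<3$. Our purpose is a simple proof.

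The argument of \cite{sueur} is Eulerian. The divergence, the curl and the normal trace of $(\partial_t+u\cdot\nabla)^ku$ are expanded as multilinear sums of all degrees up to $k+1$, with bounds on the coefficients imported from \cite{gst}. A further identity, due to Kato, controls the harmonic part. An induction with factorial weights is then closed by a combinatorial lemma of Chemin. We need none of these steps, for two reasons.
\begin{itemize}
\item In Lagrangian variables the interior equations are quadratic, and so are the relations between the Taylor coefficients of the flow, with numerical coefficients at most $1$. If Newton's law is kept as it stands, instead of being replaced by its curl, it also takes care of the holes of $\Omega$.
\item The $n$-th derivative of the flow involves only finitely many derivatives of the boundary. Once $n$ is fixed, any smooth boundary can be handled as an analytic one, with a radius of convergence depending on $n$. A single geometric series then covers the $C^\infty$ case and all the Gevrey cases.
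\end{itemize}

Two ideas are borrowed. The first is to derive recursion relations for the Taylor coefficients from the Lagrangian equations, and to bound them by a generating function. It is due to Frisch and Zheligovsky \cite{fz,zf}. Its extension by Besse and Frisch \cite{bf} to classical solutions in simply connected bounded domains is, with \cite{sueur}, the work closest to ours. The second is to measure the $k$-th coefficient in $W^{1,p/k}$, with $p$ proportional to the final order, and to pass to the limit from smooth solutions. It comes from \cite{sueur}, and goes back to \cite{gamblin} in H\"older spaces.

Theorem \ref{main} is a special case of Theorem \ref{general} below, which allows unbounded vorticities as in \cite[Theorem 5]{sueur}. We do not discuss the results of \cite{sueur} on local H\"older regularity.

\section{Yudovich's solutions and their flows}

This section collects the classical facts on existence and uniqueness that we use. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\|f\|_{W^{1,q}}:=\|\,|f|+|\nabla f|\,\|_q$.

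\begin{Definition}
Let $p_0>1$. A function $\theta:[p_0,+\infty)\to(0,+\infty)$ is admissible if
\[
\int_1^{+\infty}\frac{da}{a\,T_\theta(a)}=+\infty,\qquad\text{where } T_\theta(a):=\inf_{p\geq p_0}a^{1/p}\,p\,\theta(p).
\]
The space $\bY_\theta$ consists of the divergence free fields $u\in L^2(\Omega)$, tangent to $\partial\Omega$, such that $\sup_{p\geq p_0}\|\curl u\|_p/\theta(p)<+\infty$.
\end{Definition}

Bounded vorticities correspond to $\theta=1$.

\begin{Theorem}[Yudovich \cite{yudo63,yudo95}]\label{yudo}
If $\theta$ is admissible and $u_0\in\bY_\theta$, then \eqref{euler} has exactly one weak solution in $L^\infty(0,+\infty;\bY_\theta)$. It satisfies $|u(t,x)-u(t,y)|\leq\mu(|x-y|)$ for nearby $x,y$, where the modulus of continuity $\mu$ does not depend on $t$ and $\int_0dh/\mu(h)=+\infty$.
\end{Theorem}

By Osgood's lemma the integral curves of $u$ in $\overline\Omega$ are unique. Moreover, given $T$, there is $h_0>0$ such that for $t\leq T$ and $0<|x-y|\leq h_0$,
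\begin{equation}\label{osgood}
|\Phi(t,x)-\Phi(t,y)|\leq\Gamma_t(|x-y|),\qquad\text{where }\int_h^{\Gamma_t(h)}\frac{ds}{\mu(s)}=t .
\end{equation}
For a bounded vorticity the velocity is log-Lipschitz, and one can take $\mu$ so that
\begin{equation}\label{holderflow}
\Gamma_T(h)\leq A\,h^{\exp(-cT\|\omega_0\|_\infty)},
\end{equation}
with $c$ depending only on $\Omega$ and $A$ independent of $h$; see \cite{yudo63} or \cite[Chapter 2]{mp}. For a modulus $\nu$, we denote by $C_\nu(\Omega)$ the Banach space of continuous functions with finite norm
\[
\|f\|_{C_\nu}:=\|f\|_\infty+\sup_{0<|x-y|\leq h_0}\frac{|f(x)-f(y)|}{\nu(|x-y|)} .
\]

Finally, if $u_0\in C^\infty(\overline\Omega)$, the solution is $C^\infty$ on $[0,+\infty)\times\overline\Omega$; see \cite{kato67} and \cite[Chapter 17]{taylor}. It then conserves $\|u\|_2$, all the norms $\|\omega\|_p$, and the circulations $\gamma_1,\dots,\gamma_d$ of $u$ around the holes of $\Omega$.

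\section{Statement of the general result}

From now on $C$ denotes constants which depend only on $\Omega$. Let $\rho$ be the signed distance to $\partial\Omega$, negative inside. It is smooth on a neighborhood $\cW$ of $\partial\Omega$ in $\overline\Omega$, and $\nabla\rho=\hat n$ on $\partial\Omega$. As in \cite{sueur}, the boundary is Gevrey of order $M$ if $|\nabla^s\rho|\leq C^s(s!)^M$ on $\cW$ for all $s\geq1$, the norm being that of $s$-linear forms.

Fix $\chi\in C^\infty(\overline\Omega)$, supported in $\cW$ and equal to $1$ on $\partial\Omega$, and put
\[
\rho_s:=\frac{\chi\,\nabla^s\rho}{s!},\qquad \beta_s:=\sup_\Omega\big(|\rho_s|+|\nabla\rho_s|\big).
\]
Let $B_n$ be the smallest number $\geq1$ such that
\begin{equation}\label{Bn}
\beta_s\leq B_n^{\,s-2}\qquad\text{for }3\leq s\leq n .
\end{equation}
It is finite for any $C^\infty$ boundary. In the Gevrey case $\beta_s\leq C^s(s!)^{M-1}$. Since $s!\leq 2n^{s-2}$ and $s\leq3(s-2)$ for $3\leq s\leq n$, we then have
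\begin{equation}\label{BnGevrey}
B_n\leq Cn^{M-1}.
\end{equation}
We denote by $C_r$ the norm of Morrey's embedding $W^{1,2/(1-r)}(\Omega)\subset C^{0,r}(\Omega)$, which stays bounded as $r\to1$.

\begin{Theorem}\label{general}
Let $\partial\Omega$ be $C^\infty$, let $\theta$ be admissible and $u_0\in\bY_\theta$. For all $T>0$ and $r\in(0,1)$, the map $\Phi:[0,T]\to C_{\Gamma_T^r}(\Omega)$ is $C^\infty$. There is $L$, depending only on $\Omega$, such that for $t\in[0,T]$, $n\geq1$ and $p:=2n/(1-r)$,
\begin{align}
\|\partial_t^n\Phi(t)\|_{C_{\Gamma_t^r}}&\leq C_r\,n!\,L^n\,(p^2+B_n)^n\,\big(\|\omega_0\|_p+\|u_0\|_2\big)^n,\label{estA}\\
\|\partial_t^n\Phi(t)\|_{C_{\Gamma_t^r}}&\leq C_r\,n!\,L^n\,(p+B_n)^{n-1}\Big(p\|\omega_0\|_p+\sum_{i=1}^d|\gamma_i|\Big)^n.\label{estB}
\end{align}
\end{Theorem}

Theorem \ref{main} follows from \eqref{estA}. Indeed $\|\omega_0\|_p\leq C\|\omega_0\|_\infty$, and $C_{\Gamma_T^r}(\Omega)$ embeds in $C^{0,\tilde r}(\Omega)$ by \eqref{holderflow}. In the Gevrey case \eqref{BnGevrey} gives $p^2+B_n\leq C(1-r)^{-2}n^{\max(2,M-1)}$, and $n^n\leq e^nn!$.

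\begin{Remark}
The variant \eqref{estB} serves only to recover the exact form of the bound in \cite[Theorem 5]{sueur}. Let the boundary be Gevrey of order $M$, let $n=k+1$, and normalize $\theta$ so that $\|\omega_0\|_p\leq\theta(p)$. Then $p+B_n\leq Cn^M/(1-r)$ and $n!\leq n^n\leq(2e)^nk!$. With a larger $L$, the right hand side of \eqref{estB} is therefore at most
\[
C_r\,\frac{(k!)^{M+1}L^{k+1}}{(1-r)^k}\Big(\frac{k!}{(1-r)^{k+1}}\,\theta\Big(\frac{2(k+1)}{1-r}\Big)^{k+1}+\sum_{i=1}^d|\gamma_i|^{k+1}\Big).
\]
This is the bound of \cite{sueur}, where Morrey's constant is absorbed in $L$.
\end{Remark}

\begin{Remark}
For $M\geq3$ the order in Theorem \ref{main} cannot be lowered. Take the steady solution $u=\nabla^\perp\psi$, where $\Delta\psi=1$ in $\Omega$ and $\psi=0$ on $\partial\Omega$. By Hopf's lemma $u$ does not vanish on $\partial\Omega$. The trajectories of boundary points are thus regular parametrizations of the boundary, so the flow is no smoother in time than the boundary is.
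\end{Remark}

\section{Proof of Theorem \ref{general}}

The only elliptic tool is the following classical inequality. For any $q\geq2$ and any smooth field $f$ on $\overline\Omega$ which is tangent to $\partial\Omega$,
\begin{equation}\label{CZ}
\|\nabla f\|_q\leq Cq\big(\|\div f\|_q+\|\curl f\|_q+\|f\|_q\big).
\end{equation}
Appendix A derives it from the Calder\'on--Zygmund inequality in the plane. We use it in the following form.

\begin{Lemma}\label{elliptic}
Let $f$ be a smooth field and $h,\varphi$ smooth functions on $\overline\Omega$, with $f\cdot\hat n=h$ on $\partial\Omega$. For all $q\geq2$,
\[
\|f\|_q+\frac1q\|\nabla f\|_q\leq C\big(\|\div f\|_q+\|\curl f\|_q+\|f-\nabla\varphi\|_2+\|h\|_{W^{1,q}}\big).
\]
\end{Lemma}

\begin{proof}
Replacing $f$ by $f-h\chi\nabla\rho$, we may assume that $h=0$. We may also assume that $\int_\Omega\varphi=0$. Let $E$ be the sum in parentheses. By Poincar\'e's inequality,
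\[
\|\nabla\varphi\|_2^2=-\int_\Omega\varphi\,\div f-\int_\Omega(f-\nabla\varphi)\cdot\nabla\varphi\leq CE\,\|\nabla\varphi\|_2 ,
\]
so that $\|f\|_2\leq CE$. Now \eqref{CZ} with exponent $2$ and the embedding $W^{1,2}\subset L^3$ give $\|f\|_3\leq CE$. If $q\geq3$, then \eqref{CZ} with exponent $3$ and the embedding $W^{1,3}\subset L^\infty$ give $\|f\|_\infty\leq CE$. In all cases $\|f\|_q\leq CE$, and \eqref{CZ} with exponent $q$ concludes.
\end{proof}

\subsection{Expanding the flow}

In this subsection and the next, $u$ is a smooth solution and the time $t$ is fixed. Let $X(\tau,x)$ be the position at time $t+\tau$ of the particle which is at $x$ at time $t$. Its Taylor coefficients $\xi_k:=\partial_\tau^kX(0,\cdot)/k!$ satisfy
\begin{equation}\label{xi}
\xi_1=u(t,\cdot),\qquad \partial_t^k\Phi(t,x)=k!\,\xi_k(\Phi(t,x)).
\end{equation}
Below, superscripts denote components, $a\wedge b:=a^1b^2-a^2b^1$, and the summation indices $i,j,i_1,\dots,i_s$ are at least $1$.

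\begin{Lemma}\label{identities}
For each $k\geq2$ there is a smooth function $\varphi_k$ such that, in $\Omega$,
\begin{align}
\div\xi_k&=-\sum_{i+j=k}\nabla\xi_i^1\wedge\nabla\xi_j^2,\label{id1}\\
\xi_k-\nabla\varphi_k&=-\sum_{i+j=k}\frac{j(j-1)}{k(k-1)}\big(\xi_j^1\,\nabla\xi_i^1+\xi_j^2\,\nabla\xi_i^2\big).\label{id2}
\end{align}
On $\partial\Omega$ we have $\xi_k\cdot\hat n=h_k$, where $h_k$ is defined on $\overline\Omega$ by
\begin{equation}\label{id3}
h_k:=-\sum_{s=2}^k\ \sum_{i_1+\dots+i_s=k}\rho_s\{\xi_{i_1},\dots,\xi_{i_s}\}.
\end{equation}
\end{Lemma}

\begin{proof}
Incompressibility, Newton's law $\partial_\tau^2X=-(\nabla P)(t+\tau,X)$ and the invariance of the boundary give
\[
\nabla X^1\wedge\nabla X^2=1,\qquad
\sum_{l=1}^2\partial_\tau^2X^l\,\nabla X^l=-\nabla\big(P(t+\tau,X)\big),\qquad
\rho(X)|_{\partial\Omega}=0 .
\]
Insert the Taylor expansion $x+\tau\xi_1+\dots+\tau^k\xi_k$ of $X$, and take the coefficients of $\tau^k$, $\tau^{k-2}$ and $\tau^k$ respectively.
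\end{proof}

\subsection{Summing, up to a fixed order}

\begin{Proposition}\label{core}
There is $C_0\geq1$, depending only on $\Omega$, such that for $n\geq1$, $p\geq2n$ and $1\leq\lambda\leq p$,
\[
\|\xi_n\|_{W^{1,p/n}}\leq6^n\Big(C_0\,p+\frac{B_n}{\lambda}\Big)^{n-1}\big(\lambda\|u(t)\|_p+\|\nabla u(t)\|_p\big)^n .
\]
\end{Proposition}

The choice $\lambda=1$ suffices for the order $M+2$. The choice $\lambda=p$ gives $\max(3,M)$.

\begin{proof}
For $1\leq k\leq n$, put
\[
m_k:=\lambda|\xi_k|+|\nabla\xi_k|,\qquad a_k:=\|m_k\|_{p/k},\qquad S_{k,s}:=\sum_{i_1+\dots+i_s=k}m_{i_1}\cdots m_{i_s}.
\]
Let $2\leq k\leq n$. Since $\curl(a\nabla b)=\nabla a\wedge\nabla b$, the identities \eqref{id1} and \eqref{id2} give the pointwise bound
\[
|\div\xi_k|+|\curl\xi_k|+|\xi_k-\nabla\varphi_k|\leq CS_{k,2}.
\]
Next, expanding the product $m_{i_1}\cdots m_{i_s}$ shows that
\[
\prod_l|\xi_{i_l}|+\sum_l|\nabla\xi_{i_l}|\prod_{l'\neq l}|\xi_{i_{l'}}|\leq\lambda^{1-s}\,m_{i_1}\cdots m_{i_s}.
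\]
Hence, by \eqref{id3}, the Leibniz rule and \eqref{Bn},
\[
|h_k|+|\nabla h_k|\leq\sum_{s=2}^k\beta_s\lambda^{1-s}S_{k,s}\leq(1+\beta_2)\sum_{s=2}^k\Big(\frac{B_n}{\lambda}\Big)^{s-2}S_{k,s}.
\]
We apply Lemma \ref{elliptic} to $\xi_k$ with $q=p/k\geq2$. Both $\lambda$ and $q$ are at most $p$, so
\[
a_k\leq C_0\,p\sum_{s=2}^k\Big(\frac{B_n}{\lambda}\Big)^{s-2}\|S_{k,s}\|_{p/k}.
\]
With $K:=C_0p+B_n/\lambda$, H\"older's inequality now yields
\begin{equation}\label{rec}
Ka_k\leq\sum_{s=2}^k\ \sum_{i_1+\dots+i_s=k}(Ka_{i_1})\cdots(Ka_{i_s}),\qquad 2\leq k\leq n .
\end{equation}

If $a_1=0$, all the $a_k$ vanish. Otherwise let $R:=1/(6Ka_1)$ and $y_k:=\sum_{j=1}^kKa_jR^j$, so that $y_1=1/6$. Multiplying \eqref{rec} at rank $j$ by $R^j$ and summing over $2\leq j\leq k$, we get
\[
y_k\leq\frac16+\sum_{s\geq2}y_{k-1}^{\,s}.
\]
Since $\frac16+\sum_{s\geq2}3^{-s}=\frac13$, it follows by induction that $y_k\leq\frac13$ for all $k\leq n$. In particular $Ka_nR^n\leq1$, that is, $a_n\leq6^nK^{n-1}a_1^n$.
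\end{proof}

\subsection{Conclusion}\label{conclusion}

Suppose first that $u_0$ is smooth, and let $p=2n/(1-r)$. Lemma \ref{elliptic} with $h=\varphi=0$ and the conservation laws give
\begin{equation}\label{velocity}
p\|u(t)\|_p+\|\nabla u(t)\|_p\leq Cp\big(\|\omega_0\|_p+\|u_0\|_2\big).
\end{equation}
We combine this with Proposition \ref{core} for $\lambda=p$, Morrey's inequality and \eqref{xi}. For all $t\geq0$ and $x,y\in\Omega$ we obtain
\begin{equation}\label{pointwise}
|\partial_t^n\Phi(t,x)|\leq A_n,\qquad
|\partial_t^n\Phi(t,x)-\partial_t^n\Phi(t,y)|\leq A_n\,|\Phi(t,x)-\Phi(t,y)|^r,
\end{equation}
where $A_n:=C_r\,n!\,C^n(p^2+B_n)^n(\|\omega_0\|_p+\|u_0\|_2)^n$.

Now let $u_0\in\bY_\theta$. Denoting by $\Delta^{-1}$ the inverse of the Dirichlet Laplacian, write $u_0=\nabla^\perp\Delta^{-1}\omega_0+v_0$. The field $v_0$ is smooth on $\overline\Omega$, since its stream function is harmonic and locally constant on $\partial\Omega$. Let $\omega_0^\eps$ be a mollification of the extension of $\omega_0$ by zero, and let $u_0^\eps:=\nabla^\perp\Delta^{-1}\omega_0^\eps+v_0$. For every $q\in[2,+\infty)$ we have $\|\omega_0^\eps\|_q\leq\|\omega_0\|_q$ and $u_0^\eps\to u_0$ in $W^{1,q}$.

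The corresponding smooth solutions $u^\eps$ are bounded in $W^{1,4}$, uniformly in time, by \eqref{velocity}. The field $\partial_tu^\eps$ is the Leray projection of $-u^\eps\cdot\nabla u^\eps$, so it is bounded in $L^2$. By Ascoli's theorem a subsequence of $(u^\eps)$ converges locally uniformly on $[0,+\infty)\times\overline\Omega$. The limit is a weak solution in $L^\infty(0,+\infty;\bY_\theta)$, hence it is $u$ by Theorem \ref{yudo}.

For fixed $x$, the curves $\Phi^\eps(\cdot,x)$ are bounded in $C^n([0,T])$ for every $n$, by \eqref{pointwise}. Any limit point is an integral curve of $u$ starting from $x$, hence is $\Phi(\cdot,x)$. So these curves converge to $\Phi(\cdot,x)$ with all their derivatives, and \eqref{pointwise} holds for $\Phi$. Together with \eqref{osgood}, this proves \eqref{estA}.

Finally $\Gamma_t\leq\Gamma_T$ for $t\leq T$. Taylor's formula with integral remainder, applied at each $x$, therefore gives for $n\geq0$ and $t,t'\in[0,T]$
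\[
\big\|\partial_t^n\Phi(t')-\partial_t^n\Phi(t)-(t'-t)\,\partial_t^{n+1}\Phi(t)\big\|_{C_{\Gamma_T^r}}\leq A_{n+2}\,|t'-t|^2 .
\]
Thus $\Phi$ is $C^\infty$ with values in $C_{\Gamma_T^r}(\Omega)$. This completes the proof of Theorem \ref{general} except for \eqref{estB}, and with it the proof of Theorem \ref{main}.

\subsection{The variant with circulations}

For a smooth solution, write $u(t)=w+v$ with $w:=\nabla^\perp\Delta^{-1}\omega(t)$. Since $\|w\|_2\leq C\|\omega_0\|_2$, Lemma \ref{elliptic} gives $\|w\|_{W^{1,q}}\leq Cq\|\omega_0\|_q$ for all $q\geq2$. In particular the circulations of $w$ are at most $C\|\omega_0\|_2$. The tangent fields with zero divergence and zero curl, such as $v$, form a finite dimensional space of smooth fields, and they are determined by their circulations \cite[Chapter 1]{mp}. Hence $\|v\|_{C^1}\leq C(\|\omega_0\|_2+\sum_i|\gamma_i|)$, and
\[
\|u(t)\|_p+\|\nabla u(t)\|_p\leq C\Big(p\|\omega_0\|_p+\sum_{i=1}^d|\gamma_i|\Big).
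\]
We repeat Section \ref{conclusion} with this bound and $\lambda=1$. The circulations of $u_0^\eps$ tend to those of $u_0$, and \eqref{estB} follows. \qed

\section*{APPENDIX A}

We prove \eqref{CZ} by the usual reflection argument. Identify $\R^2$ with $\C$ and put $F:=f^1-if^2$, so that $2\bar\partial F=\div f-i\curl f$. For compactly supported Lipschitz functions $G:\C\to\C$ and $q\geq2$, the Calder\'on--Zygmund inequality \cite[Chapter II, \S4 and \S6.2]{stein} gives
\begin{equation}\label{plane}
\|\nabla G\|_{L^q(\C)}\leq Cq\,\|\bar\partial G\|_{L^q(\C)} .
\end{equation}
Multiplying $f$ by a real cut-off keeps it tangent, and produces errors bounded by $C|f|$ in its divergence and curl. Using a fixed partition of unity, we may thus assume that $f$ is supported either inside $\Omega$, where \eqref{plane} applies to $F$, or in a small neighborhood of a boundary point.

Such a neighborhood in $\overline\Omega$ is the image of a half-disc $\{|\zeta|<1,\ \operatorname{Im}\zeta\geq0\}$ by a conformal map $Z$ which sends the diameter into $\partial\Omega$, and which is smooth with $Z'\neq0$ on the closed half-disc. This follows from the Riemann mapping theorem and the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{pommerenke}, applied to a smooth simply connected subdomain which agrees with $\Omega$ near the point.

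Set $G:=(F\circ Z)\,Z'$. On the diameter both $f\circ Z$ and $Z'$ are tangent to $\partial\Omega$, so $G$ is real there. The formula $G(\bar\zeta):=\overline{G(\zeta)}$ therefore extends $G$ to a compactly supported Lipschitz function on $\C$, and $|\bar\partial G|$ is symmetric about the real axis. In the upper half-disc, $\bar\partial G=|Z'|^2(\bar\partial F)\circ Z$ and $|\nabla F|\circ Z\leq C(|\nabla G|+|G|)$. So \eqref{plane} implies \eqref{CZ}. \qed

\end{document}
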